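\documentclass[a4paper,12pt]{article}
\title{The Speed of Julia Sets along Internal Rays\\
via an Area Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\chat}{{\hat{c}}}
\newcommand{\Bhat}{\hat{B}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\QED}{\hfill $\blacksquare$}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
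\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\maketitle

\begin{abstract}
Let the parameter of $f_c(z)=z^2+c$ approach a parabolic parameter $\chat$
non-tangentially from inside a hyperbolic component of the Mandelbrot set.
Chen and Kawahira proved that all points of the Julia set then move with speed
$O(|c-\chat|^{-1+1/Q})$, where $Q=\max\{2,q\}$ and $q$ is the number of petals.
We give a short new proof of their theorem.
The velocity is written as the Cauchy transform of a function carried by the
preimages of one invariant strip. It is therefore controlled by the square root
of an area, and this area is estimated by Koebe's theorems.
No parabolic normal form is used, and no orbit in the Julia set has to be
followed past the parabolic point.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\paragraph{Hyperbolic components.}
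Let $f_c(z)=z^2+c$, and write $J(f_c)$ for its Julia set.
Fix a {\it hyperbolic component} $\X$ of the Mandelbrot set, that is,
a connected component of the set of $c$ for which $f_c$ has an attracting cycle
in $\C$. The period $m$ of this cycle is constant on $\X$.
By a theorem of Douady, Hubbard and Sullivan, its multiplier $\mu$ maps $\X$
conformally onto the unit disk $\D$, and the inverse extends to a homeomorphism
$\Phi:\overline{\D}\to\overline{\X}$ (see \cite{DH} and \cite[Thm.~6.5]{Mi1}).

\paragraph{Thick internal rays.}
The {\it internal ray} of angle $\theta$ is the image under $\Phi$ of the radius
ending at $\hat\mu:=e^{2\pi i\theta}$. It lands at $\chat:=\Phi(\hat\mu)$.
For $\delta\ge0$, the {\it thick internal ray} $\cI(\theta,\delta)$ consists of
the points of $\X$ at Poincar\'e distance at most $\delta$ from this ray.

\paragraph{Motion of the Julia set.}
Let $\sigma:=\Phi(0)$. There is a unique family of homeomorphisms
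$H(c,\cdot):J(f_\sigma)\to J(f_c)$, $c\in\X$, which conjugate $f_\sigma$ to $f_c$,
depend holomorphically on $c$, and reduce to the identity at $c=\sigma$
(\cite{MSS}, \cite[\S4]{Mc2}).
We write $z(c):=H(c,z_\ast)$ for the path of a point $z_\ast\in J(f_\sigma)$.

\paragraph{Parabolic parameters.}
From now on $\theta$ is rational, with denominator $r\ge1$ in lowest terms.
Then $f_\chat$ has a parabolic cycle $\Bhat$. The number $q$ of {\it petals}
is defined as follows: if $b\in\Bhat$ is a fixed point of $f_\chat^k$ with
multiplier $1$, then $f_\chat^k(z)-z$ has a zero of order $q+1$ at $b$.
This order depends neither on $b$ nor on $k$.
We use the following classical facts \cite{DH,Mi1,Mi2}.
The cycle $\Bhat$ is the only non-repelling cycle of $f_\chat$ in $\C$, and its
multiplier is a primitive $q$-th root of unity.
The critical point $0$ lies in the Fatou set of $f_\chat$.
At most two hyperbolic components have $\chat$ on their boundary.

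\paragraph{Main results.}
Our purpose is to give a short proof of the following theorem.

\begin{thm}[Main Theorem; Chen--Kawahira {\cite[Thm.~1.1]{CK1}}]\label{thm_main}
Let $Q:=\max\{2,q\}$. There is a constant $K$, determined by $\chat$ and $\delta$
alone, such that
$$
\abs{\frac{d}{dc}z(c)}\le\frac{K}{|c-\chat|^{1-1/Q}}
$$
for all $c\in\cI(\theta,\delta)$ and all $z(c)\in J(f_c)$.
\end{thm}

Integration recovers a second result of the same paper.

\begin{cor}[H\"older Continuity; {\cite[Thm.~1.2]{CK1}}]\label{cor_Holder}
As $c\to\chat$ in $\cI(\theta,\delta)$, each $z(c)$ has a limit
$z(\chat)\in J(f_\chat)$. Throughout $\cI(\theta,\delta)$ we have
$|z(c)-z(\chat)|\le K'|c-\chat|^{1/Q}$, with $K'$ determined by $\chat$ and $\delta$.
\end{cor}

\begin{eg}
In the main cardioid with $\theta=0$ we have $\chat=1/4$ and $q=1$.
The repelling fixed point $1/2+\sqrt{1/4-c}$ has speed $|c-\chat|^{-1/2}/2$,
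so the exponent in Theorem~\ref{thm_main} is attained.
\end{eg}

Here is the idea of the proof. Write $\mu=\hat\mu e^{-t}$.
The attracting basin contains an invariant strip $S$ which stays far from the
critical orbit in the linearizing coordinate. Let $E$ be the union of its
iterated preimages. The parameter $t$ can be changed by a deformation supported
on $E$, and this gives $|t\,dz/dt|=O(\sqrt{\area E})$.
Points of $S$ are almost fixed by an iterate of $f_c$, which forces $S$ to have
size $O(|t|^{1/q})$. Taking preimages increases its area by a bounded factor only.
Hence $|dz/dt|=O(|t|^{1/q-1})$, and it remains to change variables from $t$ to $c$.

\begin{remark}[Earlier work]
{}~
\begin{itemize}
\item
The proof in \cite{CK1} estimates the series
$dz/dc=-\sum_{n\ge1}1/(f_c^n)'(z)$.
It cuts each orbit in the Julia set into passages near $\Bhat$, studies them in
normal forms and branched coordinates in three cases, extracts a cancellation
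when $q\ge2$, and joins the passages by a hyperbolic metric.
None of these steps, and no result of \cite{CK1}, is used below.
\item
For real $c\in[0,1/4)$ a short proof with the sharp constant was given in
\cite{CK2}. Convergence of the Julia sets and of the conjugacies, without a rate,
is due to McMullen \cite{Mc3} and Kawahira \cite{K}.
\item
Passing from an invariant Beltrami differential to a vector field is the
infinitesimal deformation method of Sullivan \cite{S,McS}.
Its relation to derivatives of multipliers is developed by Levin \cite{L}.
Our deformation is an infinitesimal pinching, as in \cite{CT}.
\item
The closest antecedent of our method is Ivrii's work \cite{I} on the
Weil--Petersson metric for Blaschke products. He confines the Beltrami
differential to a collar in the quotient torus, and exploits the sparseness of
the lift of that collar, his ``garden''. He traces this device to McMullen
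\cite{Mc1}. Our set $E$ is such a garden.
\item
Summing the areas of preimages by Koebe distortion is a standard argument,
used for instance in parabolic surgery \cite{H}.
The tame behavior of orbits and invariant curves under non-tangential
perturbation is studied in \cite{Mc3,BT,PZ}.
What appears to be new here is the reduction of Theorem~\ref{thm_main} to the
area of $E$, together with the way the size of $S$ is obtained (Lemma~B).
\end{itemize}
\end{remark}

\paragraph{Structure of the paper.}
Section~\ref{sec_setting} states two elementary propositions on the perturbed
parabolic cycle and constructs the strip $S$.
Section~\ref{sec_main} deduces the Main Theorem from Lemmas A, B and C, which are
proved in Sections~\ref{sec_A}, \ref{sec_B} and \ref{sec_C}.
The two propositions are proved in Section~\ref{sec_props}, and the corollary in
Section~\ref{sec_cor}.

\section{Radial access condition and the invariant strip}\label{sec_setting}

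\paragraph{Notation.}
\begin{itemize}
\item
We put $f:=f_c$, $g:=f^m$ and $F:=f^{mr}$. For $c=\chat$ we write $\hat f$ and $\hat F$.
A prime denotes the derivative in the dynamical variable, and a dot the
derivative in $c$.
\item
$\D(a,R)$ is the open disk with center $a$ and radius $R$.
For $c\in\overline\X$, both $c$ and the filled Julia set lie in $\overline{\D(0,2)}$.
\item
The constants in $O(\cdot)$ and in $\asymp$ (comparability) depend only on $\X$,
$\theta$ and $\delta$. Since $\chat$ leaves at most two choices for $(\X,\hat\mu)$,
they can be taken to depend only on $\chat$ and $\delta$.
\end{itemize}

\paragraph{The radial access condition.}
A Poincar\'e neighborhood of a radius of $\D$ approaches the unit circle only at
the endpoint of the radius, and does so within a Stolz angle.
Hence there is an $A_0=A_0(\delta)<\pi/2$ such that, for any $T_0>0$, all of
$\cI(\theta,\delta)$ except a relatively compact subset of $\X$ consists of
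parameters
$$
c=\Phi(\mu),\qquad \mu=\hat\mu e^{-t},\qquad
t\in\Delta:=\{0<|t|\le T_0,\ |\arg t|\le A_0\}.
$$
Borrowing the notation of \cite{CK1}, we write $c\approx\chat$ for such a parameter
when $T_0$ is small enough. We will decrease $T_0$ finitely many times.

\paragraph{Perturbation of the parabolic cycle.}
Let $U$ be the Fatou component of $f$ containing $0$, and $\alpha$ the attracting
periodic point in $U$. Thus $g(\alpha)=\alpha$, $g'(\alpha)=\mu$ and
$F'(\alpha)=e^{-rt}$.
The next two propositions are proved in Section~\ref{sec_props}.

\begin{prop}\label{prop_fixed}
There is an $R>0$ with the following property. For each $c\approx\chat$ there are
a point $b\in\Bhat$ and fixed points $\beta_1,\dots,\beta_q$ of $F$ such that
$\alpha,\beta_1,\dots,\beta_q$ lie within $O(|c-\chat|^{1/Q})$ of $b$, and
\begin{equation}\label{eq_factor}
|F(z)-z|\asymp|z-\alpha|\prod_{j=1}^q|z-\beta_j|
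\qquad\text{for } z\in\D(b,R).
\end{equation}
\end{prop}

\begin{prop}\label{prop_t}
For $c\approx\chat$ we have
$$
|t|^{1/q}=O\big(|c-\chat|^{1/Q}\big)
\qquad\text{and}\qquad
\abs{\frac{dt}{dc}}=O\left(\frac{|t|}{|c-\chat|}\right).
$$
\end{prop}

\paragraph{The linearizing coordinate.}
The inverse of the Koenigs coordinate at an attracting fixed point extends to a
maximal disk, it is injective and continuous on the closure of that disk, and the
image of the boundary circle contains a critical point \cite[Lemma~8.5]{Mi2}.
The only critical point of $g$ in $U$ is $0$. So there is a continuous injection
$\psi:\overline\D\to U$, holomorphic in $\D$, with
$$
\psi(0)=\alpha,\qquad \psi(1)=0,\qquad g(\psi(w))=\psi(\mu w).
$$
An orbit can return to $U$ only after a multiple of $m$ steps.
In particular, the points of the critical orbit in $U$ are
$g^l(0)=\psi(\mu^l)$, $l\ge0$.

\paragraph{Definition of $S$ and $E$.}
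We write $w=e^\omega$ and $\omega=-xt+iy$ with $x,y\in\R$.
Then $y=\Im(\omega\bar t)/\Re t$ is a real linear function of $\omega$, and
\begin{equation}\label{eq_grad}
|\nabla y|=\frac{|t|}{\Re t}\le\frac1{\cos A_0}.
\end{equation}
Multiplying $w$ by $\mu$ corresponds to $\omega\mapsto\omega-t+2\pi i\theta$,
which adds $2\pi\theta$ to $y$. Consider a straight strip in the $\omega$-plane
and its middle third:
$$
\Sigma:=\Big\{0<y<\frac{2\pi}{r}\Big\},\qquad
\Sigma':=\Big\{\frac{2\pi}{3r}<y<\frac{4\pi}{3r}\Big\}.
$$
Both are invariant under translation by $t$. The exponential is injective on
$\Sigma$, and $\exp\Sigma$ contains no power of $\mu$.

\begin{prop}\label{prop_strip}
There is a univalent map $\Psi:\Sigma\to\C-\{\alpha\}$ such that
$\Psi(\omega)=\psi(e^\omega)$ when $\Re\omega<0$, and
$F(\Psi(\omega))=\Psi(\omega-rt)$ for all $\omega\in\Sigma$.
\end{prop}

\paragraph{Proof.}
Let $\Sigma_n:=\{\omega\in\Sigma:\Re\omega<nr\,\Re t\}$.
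On $\Sigma_0$ the map $\Psi:=\psi\circ\exp$ is univalent and satisfies the
functional equation. Its image is simply connected, and avoids $\alpha$ and the
critical orbit. So there is a branch $\gamma_n$ of $F^{-n}$ on $\Psi(\Sigma_0)$ with
$\gamma_n(\Psi(\omega-nrt))=\Psi(\omega)$ on $\Sigma_0$.
The left side is defined on $\Sigma_n$, where it is univalent and omits $\alpha$.
By the identity theorem these extensions agree with one another and satisfy the
functional equation.
\QED

\medskip
Now we define
$$
S:=\Psi(\Sigma'),\qquad E:=\bigcup_{n\ge0}f^{-n}(S).
$$
The set $S$ is a connected open subset of the attracting basin,
$F(S)=S$, and $\alpha\in\overline S$.

\section{Proof of the main theorem assuming three lemmas}\label{sec_main}

\paragraph{Lemma A {\normalfont(Speed and Area)}.}
{\it For $c\approx\chat$ and $z=z(c)\in J(f)$,
$$
\abs{t\,\frac{dz}{dt}}\le\frac{3}{\cos A_0}\sqrt{\frac{\area E}{\pi}}.
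$$}

\paragraph{Lemma B {\normalfont(The Strip Is Small)}.}
{\it There is a constant $K_{\mathrm B}$ such that, for $c\approx\chat$,
$$
S\subset\bigcup_{j=1}^q\D\big(\beta_j,\,K_{\mathrm B}|t|^{1/q}\big).
$$}

\paragraph{Lemma C {\normalfont(Area of Preimages)}.}
{\it There are constants $\rho>0$ and $K_{\mathrm C}$ such that, for $c\approx\chat$,
$b\in\Bhat$ and every measurable set $Y\subset\D(-b,\rho)$,
$$
\sum_{n\ge0}\area f^{-n}(Y)\le K_{\mathrm C}\area Y.
$$}

\paragraph{Proof of the main theorem assuming Lemmas A, B and C.}
Since $|z(c)|\le2$ on $\X$, Cauchy's estimate gives
\begin{equation}\label{eq_Cauchy}
|dz/dc|\le 2/\dist(c,\partial\X).
\end{equation}
This settles any relatively compact subset of $\X$, so we may assume
$c\approx\chat$.

Put $S^\ast:=\bigcup_{0\le j<mr}f^j(S)$. By Lemma~B and the bound $|f'|\le4$ on
$\overline{\D(0,2)}$, we have $\area S^\ast=O(|t|^{2/q})$.
By Lemma~B and Proposition~\ref{prop_fixed}, the set $S^\ast$ lies in the
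$\rho$-neighborhood of $\Bhat$ when $T_0$ is small.

Since $f(S^\ast)=S^\ast$ and $f$ is even, $f^{-1}(S^\ast)=S^\ast\cup(-S^\ast)$.
An orbit which enters $S^\ast$ from outside must therefore do so from $-S^\ast$, and
$$
E\subset S^\ast\cup\bigcup_{n\ge0}f^{-n}(-S^\ast).
$$
Applying Lemma~C to the sets $(-S^\ast)\cap\D(-b,\rho)$, $b\in\Bhat$, we get
$\area E=O(|t|^{2/q})$. Lemma~A now yields
\begin{equation}\label{eq_dzdt}
\abs{\frac{dz}{dt}}=O\big(|t|^{1/q-1}\big).
\end{equation}
Finally, by Proposition~\ref{prop_t},
$$
\abs{\frac{dz}{dc}}=\abs{\frac{dz}{dt}}\abs{\frac{dt}{dc}}
=O\left(\frac{|t|^{1/q}}{|c-\chat|}\right)
=O\left(\frac{1}{|c-\chat|^{1-1/Q}}\right).
$$
\QED

\section{Proof of Lemma A}\label{sec_A}

We construct a function $\nu$ which vanishes off $E$, satisfies
$|\nu|\le 3/(2\cos A_0)$, and whose Cauchy transform
$$
V(z):=\frac1\pi\int_E\frac{\nu(\zeta)}{z-\zeta}\,dA(\zeta)
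$$
equals $-t\,dz/dt$ on $J(f)$. Here $dA$ is Lebesgue measure.
This suffices: among sets of given area, the integral of $1/|z-\zeta|$ is largest
on the disk centered at $z$, so
$\int_E|z-\zeta|^{-1}dA(\zeta)\le2\sqrt{\pi\area E}$.

\paragraph{A vector field near $\alpha$.}
Let $\chi:\R\to\R$ be a continuous function which has slope $3$ on the intervals
$(\frac{2\pi}{3r},\frac{4\pi}{3r})+\frac{2\pi}{r}\Z$ and is constant on each
complementary interval. Then $\chi(y+2\pi/r)=\chi(y)+2\pi/r$. Hence
$$
\xi(w):=w\,\big(i\chi(y)-\omega\big)\quad(w=e^\omega),\qquad \xi(0):=0,
$$
is well defined. It is continuous on $\C$ and locally Lipschitz on $\C-\{0\}$.
By the definition of $\chi$ and by \eqref{eq_grad},
$$
\xi(\mu w)-\mu\,\xi(w)=t\mu w,\qquad
|\dbar\xi|=\frac{\chi'(y)\,|\nabla y|}{2}\le\frac{3}{2\cos A_0}.
$$
Transport $\xi$ to $\Omega:=\psi(\D)$ by setting $V_0(\psi(w)):=\psi'(w)\,\xi(w)$,
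and let $P:=V_0\circ g-g'\,V_0$.
Since $g'(\psi(w))\,\psi'(w)=\mu\,\psi'(\mu w)$, we find
$P(\psi(w))=t\mu w\,\psi'(\mu w)$. Thus $P$ is holomorphic in $\Omega$, and
\begin{equation}\label{eq_P}
P(\alpha)=0,\qquad P'(\alpha)=t\mu.
\end{equation}

\paragraph{Definition of $\nu$.}
On $\Omega$ put $\nu:=\dbar V_0$, so that $|\nu(\psi(w))|=|\dbar\xi(w)|$.
With the usual notation $g^\ast\nu:=(\nu\circ g)\,\overline{g'}/g'$, the equation
$\dbar P=0$ says that $g^\ast\nu=\nu$ on $\Omega$.
Extend $\nu$ to the attracting basin by $\nu:=(f^n)^\ast(\nu|_\Omega)$ on
$f^{-n}(\Omega)$. This is consistent, because returns to $\Omega$ take a multiple of
$m$ steps. Put $\nu:=0$ outside the basin. Then, almost everywhere,
$$
f^\ast\nu=\nu\qquad\text{and}\qquad|\nu|\le\frac{3}{2\cos A_0}.
$$
Moreover, $\nu$ vanishes off $E$. Indeed, $\nu(\psi(w))\ne0$ requires $\chi'(y)=3$.
As $\theta$ has denominator $r$, we then have $\mu^jw\in\exp\Sigma'$ for some
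$0\le j<r$, and so $g^j(\psi(w))\in S$.

\paragraph{The Cauchy transform on the Julia set.}
Since $\nu$ is bounded with compact support, $V$ is continuous, $V(z)=O(1/z)$ at
infinity, and $\dbar V=\nu$ in the sense of distributions.
The function $V\circ f-f'\,V$ is thus continuous and bounded on $\C$.
Away from $0$ its $\dbar$-derivative is $f'\cdot(f^\ast\nu-\nu)=0$.
By Weyl's lemma and Liouville's theorem it is a constant $\kappa$:
\begin{equation}\label{eq_V}
V\circ f=f'\,V+\kappa.
\end{equation}
For $z=z(c)\in J(f)$ write $v(z):=dz/dc$. This function is bounded on $J(f)$ by
\eqref{eq_Cauchy}. Differentiating $H(c,f_\sigma(z_\ast))=H(c,z_\ast)^2+c$ gives
$v\circ f=f'\,v+1$. So the bounded function $u:=V-\kappa v$ satisfies
$u(f^n(z))=(f^n)'(z)\,u(z)$. Since $f$ is hyperbolic, $|(f^n)'(z)|\to\infty$ for
$z\in J(f)$, and we conclude that
\begin{equation}\label{eq_Vv}
V=\kappa\,\frac{dz}{dc}\qquad\text{on }J(f).
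\end{equation}

\paragraph{The value of $\kappa$.}
Iterating \eqref{eq_V} $m$ times gives $V\circ g-g'\,V=\kappa\,\dot g$.
The function $h:=V-V_0$ is continuous in $\Omega$ and $\dbar h=0$ away from $\alpha$,
so $h$ is holomorphic in $\Omega$. There we have
$$
\kappa\,\dot g=h\circ g-g'\,h+P .
$$
Take the value and the derivative of this identity at $\alpha$. By \eqref{eq_P},
$$
\kappa\,\dot g(\alpha)=(1-\mu)\,h(\alpha),\qquad
\kappa\,\dot g'(\alpha)+g''(\alpha)\,h(\alpha)=t\mu.
$$
On the other hand, differentiating $g(\alpha)=\alpha$ and $g'(\alpha)=\mu$ in $c$ gives
$$
\dot g(\alpha)=(1-\mu)\,\dot\alpha,\qquad
\dot g'(\alpha)+g''(\alpha)\,\dot\alpha=\dot\mu.
$$
Comparing, we get first $h(\alpha)=\kappa\dot\alpha$ and then $\kappa\dot\mu=t\mu$.
Since $\dot\mu=-\mu\,\dot t$, this means $\kappa=-t\,dc/dt$.
By \eqref{eq_Vv}, $V=-t\,dz/dt$ on $J(f)$.
\QED

\section{Proof of Lemma B}\label{sec_B}

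Let $d:=2\pi\cos A_0/(3r)$, and assume $rT_0\le d/2$.
Take a point $z=\Psi(\omega)$ of $S$, with $\omega\in\Sigma'$.
By \eqref{eq_grad} the disk $\D(\omega,d)$ lies in $\Sigma$, so $\Psi$ is univalent on
it and omits $\alpha$. Koebe's one-quarter theorem and growth theorem give,
respectively,
$$
|z-\alpha|\ge\frac d4\,|\Psi'(\omega)|
\qquad\text{and}\qquad
|F(z)-z|=|\Psi(\omega-rt)-\Psi(\omega)|\le4r|t|\,|\Psi'(\omega)|.
$$
Therefore
$$
\frac{|F(z)-z|}{|z-\alpha|}\le\frac{16r}{d}\,|t|\qquad\text{for all }z\in S.
$$
Let $b$ and $R$ be as in Proposition~\ref{prop_fixed}. By \eqref{eq_factor},
$$
\prod_{j=1}^q|z-\beta_j|=O(|t|)\qquad\text{for }z\in S\cap\D(b,R).
$$
For each such $z$ the smallest factor is $O(|t|^{1/q})$.
Hence $S\cap\D(b,R)$ is covered by the $q$ disks in the statement, for a suitable
$K_{\mathrm B}$.

When $T_0$ is small, these disks and $\alpha$ lie in $\D(b,R/2)$.
The set $S$ is connected, accumulates at $\alpha$, and avoids the annulus
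$\D(b,R)-\D(b,R/2)$. So $S\subset\D(b,R)$.
\QED

\section{Proof of Lemma C}\label{sec_C}

As $\Bhat$ is finite, it is enough to treat one point $b\in\Bhat$.

\paragraph{The critical orbit stays away from $-b$.}
Let $a_n:=f^n(0)$, and write $n=lm+j$ with $0\le j<m$. Suppose $l\ge1$.
The map $\psi_j:=f^j\circ\psi$ is bounded by $2$ on $\D$, so
$|\psi_j'(w)|\le2/(1-|w|)$. We have $a_n=\psi_j(\mu^l)$ and
$F(a_n)=\psi_j(\mu^le^{-rt})$.
The segment from $\mu^l$ to $\mu^le^{-rt}$ lies in $\{|w|\le|\mu|^l\}$ and has length
at most $r|t||\mu|^l$. Hence
\begin{equation}\label{eq_step}
|F(a_n)-a_n|\le\frac{2r|t|\,|\mu|^l}{1-|\mu|^l}
=\frac{2r|t|}{e^{l\,\Re t}-1}\le\frac{2r}{l\cos A_0}.
\end{equation}
Now $\hat F$ is even, so $\hat F(-b)=\hat F(b)\in\Bhat$.
This point differs from $-b$: otherwise $b\neq0$ and $-b$ would be two points of
the cycle with the same image.
So there is a $\rho\in(0,1)$ such that $|F(z)-z|$ is bounded below on $\D(-b,2\rho)$
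by a positive constant independent of $c\approx\chat$.
By \eqref{eq_step}, this disk contains no $a_n$ with $n\ge n_0$, where $n_0$ does not
depend on $c$.
The points $\hat f^n(0)$, $n<n_0$, lie in the Fatou set, whereas $-b\in J(\hat f)$.
After decreasing $\rho$ and $T_0$, the disk $\D(-b,2\rho)$ therefore misses the whole
critical orbit for every $c\approx\chat$.

\paragraph{A reference disk.}
Since $-b\in J(\hat f)$, there is a closed disk $W\subset\D(-b,\rho)$ in the basin of
infinity of $\hat f$. Choose $N$ with $|\hat f^N|>3$ on $W$.
Then $|f^N|>3$ on $W$ for $c\approx\chat$.
The region $\{|z|\ge3\}$ is forward invariant under $f$ and disjoint from $W$.
Consequently every $f^{-n}(W)$ lies in $\D(0,3)$, and no orbit visits $W$ more than
$N$ times. It follows that
$$
\sum_{n\ge0}\area f^{-n}(W)\le9\pi N.
$$

\paragraph{Comparison of areas.}
The $2^n$ branches $\gamma$ of $f^{-n}$ are univalent on $\D(-b,2\rho)$ and have
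disjoint images. By Koebe's distortion theorem, $|\gamma'|$ varies by a factor of at
most $81$ on $\D(-b,\rho)$. So
$$
\area\gamma(Y)\le81^2\,\frac{\area Y}{\area W}\,\area\gamma(W).
$$
Summing over all $\gamma$ and $n$ proves the lemma with
$K_{\mathrm C}=81^2\cdot9\pi N/\area W$.
\QED

\section{Proofs of Propositions \ref{prop_fixed} and \ref{prop_t}}\label{sec_props}

\paragraph{Proof of Proposition \ref{prop_fixed}.}
Any limit point of $\alpha$ as $c\to\chat$ is a fixed point of $\hat f^m$ with
multiplier $\hat\mu$, and so belongs to $\Bhat$.
Thus every $b\in\Bhat$ is a fixed point of $\hat F$ with multiplier $1$, hence a zero
of $\hat F(z)-z$ of order $q+1$.
Choose $R\in(0,1)$ so that, for each $b\in\Bhat$, there is no other zero in
$\overline{\D(b,2R)}$.

For $c\approx\chat$, pick $b\in\Bhat$ with $\alpha\in\D(b,R)$.
By Rouch\'e's theorem, $F(z)-z$ has exactly $q+1$ zeros in $\D(b,2R)$, counted with
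multiplicity. Call them $\alpha,\beta_1,\dots,\beta_q$.
This polynomial is monic, and its other zeros are at distance between $R$ and $5$
from every point of $\D(b,R)$. This proves \eqref{eq_factor}.

It remains to locate the zeros. If $q=1$, put $G_c(z):=F(z)-z$.
If $q\ge2$, the multiplier of $\Bhat$ is not $1$. By the implicit function theorem,
$b$ then continues to a periodic point $b(c)=b+O(|c-\chat|)$ of the same period,
holomorphic near $\chat$. It is fixed by $F$, and we put
$$
G_c(z):=\frac{F(z)-z}{z-b(c)}.
$$
In both cases $G_c$ is a polynomial whose coefficients are holomorphic near $\chat$.
The only zero of $G_\chat$ in $\overline{\D(b,2R)}$ is $b$, and its order is $Q$.
So every zero $\zeta$ of $G_c$ in this disk satisfies
$$
|\zeta-b|^Q\asymp|G_\chat(\zeta)|=|G_\chat(\zeta)-G_c(\zeta)|=O(|c-\chat|).
$$
\QED

\paragraph{Proof of Proposition \ref{prop_t}.}
Divide \eqref{eq_factor} by $|z-\alpha|$ and let $z\to\alpha$. We obtain
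$$
|t|\asymp|e^{-rt}-1|=|F'(\alpha)-1|\asymp\prod_{j=1}^q|\alpha-\beta_j|
=O\big(|c-\chat|^{q/Q}\big),
$$
which is the first estimate.

For the second, note that $\mu$ is an algebraic function of $c$.
Indeed, it is a root of $\prod_\zeta(\mu-g'(\zeta))$, where $\zeta$ runs over the
$2^m$ roots of $g(\zeta)=\zeta$, and this product is a polynomial in $(c,\mu)$.
By Puiseux's theorem, for $c\approx\chat$ the function $t$ is locally given by one of
finitely many branches
$$
c=\chat+s^n,\qquad t=t(s),
$$
where $t(s)$ is holomorphic near $s=0$ and not identically zero. On each branch,
$$
\frac{c-\chat}{t}\,\frac{dt}{dc}=\frac{s}{n\,t}\,\frac{dt}{ds}
$$
is bounded near $s=0$.
\QED

\section{Proof of Corollary \ref{cor_Holder}}\label{sec_cor}

The sector $\Delta$ is convex. Integrating \eqref{eq_dzdt} along the segment between
$t_1,t_2\in\Delta$, we find that the corresponding values of $z$ differ by
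$O(\max\{|t_1|,|t_2|\}^{1/q})$.
So $z(c)$ converges to a limit $z(\chat)$, uniformly in $z_\ast\in J(f_\sigma)$.
By Proposition~\ref{prop_t},
$$
|z(c)-z(\chat)|=O\big(|t|^{1/q}\big)=O\big(|c-\chat|^{1/Q}\big)
\qquad\text{for }c\approx\chat.
$$
On the rest of $\cI(\theta,\delta)$ the estimate follows from $|z(c)-z(\chat)|\le4$.

The limit map $z_\ast\mapsto z(\chat)$ is continuous. It sends periodic points of
$f_\sigma$ to periodic points of $f_\chat$, all of which lie in $J(f_\chat)$.
Since periodic points are dense in $J(f_\sigma)$, the whole image lies in $J(f_\chat)$.
\QED

\end{document}
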